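# A short proof of the Calderón–Zygmund theorem for Jacobi expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Sjögren proved that the imaginary powers, the Riesz transforms of all orders, the Poisson maximal operator and the mixed square functions of the Jacobi operator are Calderón–Zygmund operators when $\alpha,\beta\ge-1/2$. We give a short, self-contained proof that treats all $\alpha,\beta>-1$ at once. It uses no formula for the Poisson kernel, no heat kernel bound, and no identity for Jacobi polynomials other than their differential equation. Its ingredients are Hardy's inequality, a one-dimensional Sobolev inequality and the energy inequality for the wave equation.

## 1. Introduction

### The theorem

Fix $\alpha,\beta>-1$. On $(0,\pi)$ put
$$
w(\theta)=\Big(\sin\frac\theta2\Big)^{2\alpha+1}\Big(\cos\frac\theta2\Big)^{2\beta+1},\qquad d\mu=w\,d\theta,\qquad Df=-\frac{(wf')'}{w}.
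$$
The Jacobi operator is $J=D+\sigma^2$, where $\sigma=(\alpha+\beta+1)/2$. The normalized Jacobi polynomials $P_n$ are real polynomials of degree $n$ in $\cos\theta$. They form an orthonormal basis of $L^2(\mu)$, and
$$
JP_n=\lambda_n^2P_n,\qquad \lambda_n=|n+\sigma|;
$$
see [Sz, Chapters III–IV]. Note that $P_0$ is constant and that $\lambda_n>1/2$ for $n\ge1$.

We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $c_n=\langle f,P_n\rangle$. The Poisson semigroup and its kernel are
$$
H_tf=\sum_n e^{-t\lambda_n}c_nP_n,\qquad H_t(\theta,\varphi)=\sum_n e^{-t\lambda_n}P_n(\theta)P_n(\varphi).
$$

Let $V(\theta,r)=\mu\big((\theta-r,\theta+r)\cap(0,\pi)\big)$. Throughout, $d=|\theta-\varphi|$. A kernel $K(\theta,\varphi)$, defined for $\theta\ne\varphi$ with values in a Banach space $\mathbb B$, is *standard* if
$$
\|K(\theta,\varphi)\|_{\mathbb B}\lesssim\frac1{V(\theta,d)}
$$
and
$$
\|K(\theta,\varphi)-K(\theta',\varphi)\|_{\mathbb B}\lesssim\frac{|\theta-\theta'|}{d\,V(\theta,d)},\qquad
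\|K(\theta,\varphi)-K(\theta,\varphi')\|_{\mathbb B}\lesssim\frac{|\varphi-\varphi'|}{d\,V(\theta,d)}
$$
for $|\theta-\theta'|<d/2$ and $|\varphi-\varphi'|<d/2$. A *Calderón–Zygmund operator* is a bounded linear operator $T:L^2(\mu)\to L^2_{\mathbb B}(\mu)$ for which there is a standard kernel $K$ with
$$
Tf(\theta)=\int K(\theta,\varphi)f(\varphi)\,d\mu(\varphi)\qquad\text{for a.e. }\theta\notin\operatorname{supp}f, \tag{1}
$$
whenever $f\in L^2(\mu)$ has compact support. This Bochner integral exists because $K(\theta,\cdot)$ is bounded and continuous on $\operatorname{supp}f$.

Let $\mathbb X$ be the space of continuous functions on $(0,\infty)$ with finite limits at $0$ and $\infty$, with the supremum norm.

**Theorem.** *For all $\alpha,\beta>-1$, the following are Calderón–Zygmund operators.*

**(a)** *The square function operators $f\mapsto(\partial_t^M\partial_\theta^NH_tf)_{t>0}$, for integers $M,N\ge0$ with $M+N\ge1$. Here $\mathbb B=L^2(t^{2M+2N-1}dt)$.*

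**(b)** *The imaginary powers and the Riesz transforms*
$$
I_\gamma f=\sum_{\lambda_n>0}\lambda_n^{-2i\gamma}c_nP_n\quad(\gamma\in\mathbb R),\qquad
R_Nf=\sum_{\lambda_n>0}\lambda_n^{-N}c_nP_n^{(N)}\quad(N\ge1).
$$
*Here $\mathbb B=\mathbb C$, and the series converge in $L^2(\mu)$.*

**(c)** *The maximal operator, viewed as the map $f\mapsto(H_tf)_{t>0}$. Here $\mathbb B=\mathbb X$.*

The vertical and horizontal square functions are the cases $(M,N)=(1,0)$ and $(0,1)$ of (a).

### Previous work

The subject goes back to Muckenhoupt and Stein [MS]. For $\alpha=\beta>-1/2$, Buraczewski, Martínez and Torrea [BMT] treated the Riesz transforms and some square functions.

For $\alpha,\beta\ge-1/2$, the theorem is the main result of Nowak and Sjögren [NS, Theorem 2.1]. They derive a double integral for $H_t(\theta,\varphi)$ from the Dijksma–Koornwinder product formula. They differentiate it with Faà di Bruno's formula and compare the resulting integrals with $V$. Their $L^2$ bounds for higher derivatives rest on a five-term identity between Jacobi polynomials of different types. For (1) they adapt arguments from papers on Hermite and Laguerre expansions.

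Nowak, Sjögren and Szarek [NSS] reached all $\alpha,\beta>-1$ by continuing the double integral analytically in the parameters. This leads to four cases, with up to four double integrals in each. Building on that work, Castro, Nowak and Szarek [CNS, §3] obtained the case $M=L=0$ of Proposition 4 below.

### What is new

The statement is known from [NS, NSS]; the contribution here is the proof. One elementary inequality, Lemma 1, gives the $L^2$ bounds for derivatives of every order. Through a Sobolev inequality, it also gives all the pointwise information we need about the $P_n$. Finite propagation speed turns that information into a single kernel estimate, which serves for all the operators. The product formula, the double integrals, the derivative combinatorics, the five-term identity and the parameter cases are all avoided.

Apart from the facts about $P_n$ stated above and basic analysis, we quote only the $L^2$ bound for the Hardy–Littlewood maximal operator of a doubling measure [St, Chapter I].

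The idea of estimating kernels by finite propagation speed and elliptic regularity is due to Cheeger, Gromov and Taylor [CGT]. Sikora [Si] used the wave equation to bound Riesz transforms on $L^p$. The functional calculus of [CKP, KP] covers the Jacobi operator and gives size and Hölder bounds for kernels, but it starts from Gaussian and Hölder bounds for the heat kernel. Here Lemmas 1 and 2 replace that input, and they control derivatives of every order up to the singular endpoints.

### Conventions

Implicit constants may depend on $\alpha,\beta$, on the orders of differentiation and on the operator considered. Let $\mathcal P$ be the linear span of the $P_n$, and define $\Lambda=\sqrt J$ by $\Lambda P_n=\lambda_nP_n$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$.

Put $a=2\alpha+1>-1$. The reflection $\theta\mapsto\pi-\theta$ interchanges $\alpha$ and $\beta$, so local estimates need only be proved for $\theta\le\pi/2$. We have
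$$
V(\theta,r)\simeq r(\theta+r)^a,\qquad 0\le\theta\le\pi/2,\quad 0<r\le5. \tag{2}
$$
Indeed, for $r\ge1$ both sides are comparable to $1$. For $r\le1$ we have $w(x)\simeq x^a$ on the ball. If $r\le\theta/2$, then $x\simeq\theta$ there. Otherwise the ball lies in $(0,3r)$ and contains $(\theta+r/2,\theta+r)$, so its measure is comparable to $r^{a+1}$.

By (2), $\mu$ is doubling. In particular, $V(\theta',r')\simeq V(\theta,r)$ when $r'\simeq r$ and $|\theta-\theta'|\lesssim r$. Since $r/R\le(\theta+r)/(\theta+R)\le1$ for $r\le R$, (2) also gives
$$
V(\theta,r)\lesssim(r/R)^\kappa\,V(\theta,R),\qquad 0<r\le R\le5, \tag{3}
$$
where $\kappa=\min(1,2\alpha+2,2\beta+2)>0$.

## 2. Three lemmas

**Lemma 1.** *For $N\ge0$ and $f\in\mathcal P$, we have $\|f^{(N)}\|\lesssim\|\Lambda^Nf\|$.*

*Proof.* The case $N=0$ is trivial. Since $f'=O(\sin\theta)$, the function $wf'$ vanishes at $0$ and $\pi$. Integration by parts gives $\|f'\|^2=\langle Df,f\rangle\le\|\Lambda f\|^2$, which is the case $N=1$.

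Let $g=Df\in\mathcal P$. Then $wf'=-\int_0^\theta gw$ and $f''=-g-(w'/w)f'$. On $[0,\pi/2]$ write $w(\theta)=\theta^av(\theta)$, where $v$ is smooth and positive. We obtain
$$
f''(\theta)=-g(\theta)+\int_0^1A(s,\theta)\,g(s\theta)\,s^a\,ds,\qquad
A(s,\theta)=\Big(a+\frac{\theta v'(\theta)}{v(\theta)}\Big)\frac{v(s\theta)}{v(\theta)}.
$$
The function $A$ is smooth on $[0,1]\times[0,\pi/2]$. Differentiating $N$ times therefore gives
$$
|f^{(N+2)}(\theta)|\lesssim|g^{(N)}(\theta)|+\sum_{j=0}^N\int_0^1|g^{(j)}(s\theta)|\,s^a\,ds .
$$
We now argue as in the usual proof of Hardy's inequality. The dilation $h\mapsto h(s\,\cdot)$ has norm at most $s^{-(a+1)/2}$ on $L^2((0,\pi/2),\theta^ad\theta)$, and
$$
\int_0^1s^{a-(a+1)/2}\,ds=\int_0^1s^\alpha\,ds<\infty.
$$
Minkowski's inequality, together with the reflected argument on $[\pi/2,\pi]$, gives the first inequality in
$$
\|f^{(N+2)}\|\lesssim\sum_{j=0}^N\|g^{(j)}\|\lesssim\sum_{j=0}^N\|\Lambda^jDf\|\lesssim\|\Lambda^{N+2}f\|.
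$$
The second holds by induction. The third holds because $DP_0=0$, while for $n\ge1$ we have $0\le\lambda_n^2-\sigma^2\le\lambda_n^2$ and $\lambda_n>1/2$. ∎

Fix an integer $\ell\ge\max(\alpha,\beta)+3/2$.

**Lemma 2.** *For $N\ge0$, $\theta\in[0,\pi]$ and $0<r\le1$,*
$$
\sum_n\frac{|P_n^{(N)}(\theta)|^2}{(1+r\lambda_n)^{2(N+\ell)}}\lesssim\frac{1}{r^{2N}V(\theta,r)}.
$$

*Proof.* Assume $\theta\le\pi/2$. For smooth $g$, integrating by parts $\ell$ times gives
$$
g(\theta)=\frac{(-1)^\ell}{(\ell-1)!}\int_0^rs^{\ell-1}\,\partial_s^\ell\big[\chi(s/r)g(\theta+s)\big]\,ds.
$$
Since $2\ell-2\ge\max(a,0)$, it follows from (2) that for $0<s<r$,
$$
\Big(\frac sr\Big)^{2\ell-2}\le\Big(\frac{\theta+s}{\theta+r}\Big)^a\simeq\frac{r\,w(\theta+s)}{V(\theta,r)}.
$$
Leibniz' rule and the Cauchy–Schwarz inequality now give the Sobolev inequality
$$
|g(\theta)|^2\lesssim\sum_{j=0}^\ell r^{2j}\int_0^r\Big(\frac sr\Big)^{2\ell-2}|g^{(j)}(\theta+s)|^2\,\frac{ds}r
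\lesssim\frac1{V(\theta,r)}\sum_{j=0}^\ell r^{2j}\|g^{(j)}\|^2.
$$
Take $g=f^{(N)}$ with $f\in\mathcal P$. By Lemma 1,
$$
|f^{(N)}(\theta)|^2\lesssim\frac{\|(1+r\Lambda)^{N+\ell}f\|^2}{r^{2N}V(\theta,r)}.
$$
Choose $f=\sum_{n\le n_0}(1+r\lambda_n)^{-2(N+\ell)}P_n^{(N)}(\theta)\,P_n$. If $S$ is the corresponding partial sum of the series in the lemma, the last inequality reads $S^2\lesssim S/(r^{2N}V(\theta,r))$. Let $n_0\to\infty$. ∎

Taking $r=1$ shows that $\sup|P_n^{(N)}|\lesssim(1+n)^{N+\ell}$. Hence a Jacobi series with rapidly decreasing coefficients converges uniformly on $[0,\pi]$ together with all its derivatives, and Lemma 1 holds for its sum. This justifies the termwise operations below. In particular,
$$
\partial_t^M\partial_\theta^NH_tf(\theta)=\int\partial_t^M\partial_\theta^NH_t(\theta,\varphi)f(\varphi)\,d\mu(\varphi),\qquad t>0,\quad f\in L^2(\mu). \tag{4}
$$

For $h\in L^1(\mathbb R)$ write $\widehat h(\lambda)=\int_{\mathbb R}h(s)\cos(s\lambda)\,ds$.

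**Lemma 3 (finite propagation speed).** *If $h$ is smooth and supported in $[-b,b]$, then the smooth function*
$$
W(\theta,\varphi)=\sum_n\widehat h(\lambda_n)P_n(\theta)P_n(\varphi)
$$
*vanishes for $|\theta-\varphi|>b$.*

*Proof.* Let $0<x<\pi$, and let $f\in C_c^\infty(x,\pi)$ be real. Its coefficients decrease rapidly, since $\lambda_n^{2j}c_n=\langle J^jf,P_n\rangle$ for every $j$. So
$$
u(s,\theta)=\sum_n\cos(s\lambda_n)\,c_nP_n(\theta)
$$
is smooth on $\mathbb R\times[0,\pi]$ and even in $s$. It satisfies $u_{ss}=-Ju$, $u(0,\cdot)=f$ and $u_\theta(s,0)=0$.

Put $e=u_s^2+u_\theta^2+\sigma^2u^2$ and $E(s)=\int_0^{x-s}e\,w\,d\theta$ for $0\le s<x$. The equation gives $\partial_s(ew)=2\partial_\theta(wu_su_\theta)$, and $wu_\theta$ vanishes at $\theta=0$. Therefore
$$
E'(s)=\big[(2u_su_\theta-e)\,w\big]_{\theta=x-s}\le0.
$$
As $E(0)=0$, we get $E=0$. Thus $u_s$, and hence $u$, vanishes for $\theta<x-|s|$. Consequently
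$$
\int W(\theta,\varphi)f(\varphi)\,d\mu(\varphi)=\int h(s)u(s,\theta)\,ds=0\qquad\text{for }\theta<x-b.
$$
Since $f$ was arbitrary, $W(\theta,\varphi)=0$ whenever $\theta+b<x<\varphi$. The lemma follows because $x$ is arbitrary and $W$ is symmetric. ∎

## 3. The kernel estimate

**Proposition 4.** *Let $M,N,L\ge0$, $0<t\le1$ and $\theta\ne\varphi$, and put $\rho=t+d$. Then*
$$
|\partial_t^M\partial_\theta^N\partial_\varphi^LH_t(\theta,\varphi)|\lesssim\frac1{\rho^{M+N+L}\,V(\theta,\rho)}. \tag{5}
$$
*If $M=0$, the right side may be multiplied by $t/\rho$.*

*Proof.* Let $R=(t^2+s^2)^{1/2}$, and let $\Phi_t(s)=t/(\pi R^2)$ be the Poisson kernel of the real line. Then $\widehat{\Phi_t}(\lambda)=e^{-t\lambda}$ for $\lambda\ge0$. Fix $t$ and $d$, and split $\partial_t^M\Phi_t=h+q$, where
$$
h(s)=\chi(R/d)\,\partial_t^M\Phi_t(s),\qquad q(s)=\big(1-\chi(R/d)\big)\,\partial_t^M\Phi_t(s).
$$
The support of $h$ is a compact subset of $(-d,d)$. By Lemma 3, the corresponding kernel $W$ vanishes in a neighbourhood of $(\theta,\varphi)$. Hence
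$$
\partial_t^M\partial_\theta^N\partial_\varphi^LH_t(\theta,\varphi)=\sum_n\widehat q(\lambda_n)P_n^{(N)}(\theta)P_n^{(L)}(\varphi). \tag{6}
$$

By scaling, $|\partial_s^j[\chi(R/d)]|\lesssim R^{-j}$ uniformly in $d$. The function $\Phi_t(s)$ is smooth on $\mathbb R^2\setminus\{0\}$ and homogeneous of degree $-1$. Therefore $|q^{(j)}(s)|\lesssim R^{-1-M-j}$ for every $j\ge0$. If $M=0$, the factor $t$ is never differentiated, and $|q^{(j)}(s)|\lesssim tR^{-2-j}$.

On the support of $q$ we have $R\ge\max(t,d/2,|s|)\ge(\rho+|s|)/4$. It follows that
$$
\int_{\mathbb R}|q^{(j)}(s)|\,ds\lesssim\eta\,\rho^{-j},\qquad\text{where }\eta=\begin{cases}\rho^{-M},&M\ge1,\\ t/\rho,&M=0.\end{cases}
$$
Integration by parts gives $|\widehat q(\lambda)|\lesssim\eta\,(1+\rho\lambda)^{-j}$ for every $j$.

Take $j=N+L+2\ell$. Apply the Cauchy–Schwarz inequality to (6), and then Lemma 2 with $r=\rho/5<1$. The sum is at most a constant times
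$$
\frac{\eta}{\rho^{N+L}\sqrt{V(\theta,\rho/5)\,V(\varphi,\rho/5)}}\simeq\frac{\eta}{\rho^{N+L}\,V(\theta,\rho)}.\qquad∎
$$

For $t\ge1$, the defining series shows that $|H_t(\theta,\varphi)|\lesssim1$. It also shows that each derivative of positive order is $O(e^{-ct})$ for some $c>0$, because a term with $\lambda_n=0$ is constant in all three variables. Moreover, $V(\theta,d)\lesssim d^\kappa$ by (3). Using these facts for $t\ge1$, and (5) and (3) for $t\le1$, we get
$$
|\partial_t^M\partial_\theta^N\partial_\varphi^LH_t(\theta,\varphi)|\lesssim\frac{d^\kappa}{(t+d)^{M+N+L+\kappa}}\cdot\frac1{V(\theta,d)},\qquad t>0,\quad M+N+L\ge1. \tag{7}
$$

**Corollary 5.** *Let $k=M+N\ge1$ and $p\in\{1,2\}$. Then*
$$
G_{M,N}(\theta,\varphi)=\big(\partial_t^M\partial_\theta^NH_t(\theta,\varphi)\big)_{t>0}
$$
*is a standard kernel with values in $L^p(t^{pk-1}dt)$.*

*Proof.* The size estimate follows from (7), because
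$$
\int_0^\infty\Big(\frac{d^\kappa}{(t+d)^{k+\kappa}}\Big)^pt^{pk-1}\,dt\le\int_0^\infty\frac{d^{p\kappa}\,dt}{(t+d)^{1+p\kappa}}=\frac1{p\kappa}.
$$
One more derivative in $\theta$ or $\varphi$ multiplies the right side of (7) by $(t+d)^{-1}\le d^{-1}$. Moving $\theta$ or $\varphi$ by less than $d/2$ changes that right side by at most a constant factor. The mean value theorem for each fixed $t$, followed by the same integration, gives both smoothness estimates. ∎

## 4. Proof of the theorem

Throughout, $k=M+N\ge1$. Note that applying a bounded linear map to the values of a standard kernel gives another standard kernel.

### (a) Square functions

By Tonelli's theorem and Lemma 1, the squared $L^2_{\mathbb B}(\mu)$ norm of $(\partial_t^M\partial_\theta^NH_tf)_{t>0}$ is
$$
\int_0^\infty\|\partial_\theta^N\Lambda^MH_tf\|^2\,t^{2k-1}dt
\lesssim\sum_n|c_n|^2\int_0^\infty(t\lambda_n)^{2k}e^{-2t\lambda_n}\frac{dt}t
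\le4^{-k}\Gamma(2k)\|f\|^2.
$$
The kernel $G_{M,N}$ is standard by Corollary 5 with $p=2$. By (4) and Fubini's theorem, the two sides of (1) have the same inner product in $\mathbb B$ with every function in $C_c(0,\infty)$. So they are equal.

### (b) Imaginary powers and Riesz transforms

For $\psi\in L^\infty(0,\infty)$ define
$$
m_\psi(\lambda)=(-1)^M\lambda^k\int_0^\infty\psi(t)e^{-t\lambda}t^{k-1}dt,\qquad
T_\psi f=\sum_{\lambda_n>0}m_\psi(\lambda_n)\,\lambda_n^{-N}c_nP_n^{(N)}.
$$
Both operators in (b) have this form:

- $R_N=T_\psi$ for $M=0$ and $\psi=1/\Gamma(N)$;
- $I_\gamma=T_\psi$ for $M=1$, $N=0$ and $\psi(t)=-t^{2i\gamma}/\Gamma(1+2i\gamma)$.

We show that every $T_\psi$ is a Calderón–Zygmund operator. Clearly $|m_\psi|\le\Gamma(k)\|\psi\|_\infty$. Lemma 1, applied to finite sums, shows that the series converges in $L^2(\mu)$ and that
$$
\|T_\psi f\|^2\lesssim\sum_{\lambda_n>0}|m_\psi(\lambda_n)|^2|c_n|^2\lesssim\|\psi\|_\infty^2\|f\|^2, \tag{8}
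$$
with constants independent of $\psi$. The kernel
$$
K_\psi(\theta,\varphi)=\int_0^\infty\psi(t)\,\partial_t^M\partial_\theta^NH_t(\theta,\varphi)\,t^{k-1}dt
$$
is the image of $G_{M,N}$ under a bounded functional on $L^1(t^{k-1}dt)$. It is therefore standard, by Corollary 5 with $p=1$.

To prove (1), let $\psi_\varepsilon=\psi\mathbf 1_{[\varepsilon,1/\varepsilon]}$. Termwise integration gives
$$
T_{\psi_\varepsilon}f(\theta)=\int K_{\psi_\varepsilon}(\theta,\varphi)f(\varphi)\,d\mu(\varphi).
$$
As $\varepsilon\to0$, the functions $m_{\psi-\psi_\varepsilon}$ tend to $0$ pointwise and boundedly. By the first inequality in (8), the left side tends to $T_\psi f$ in $L^2(\mu)$. Also $K_{\psi_\varepsilon}\to K_\psi$ off the diagonal, and $|K_{\psi_\varepsilon}|\lesssim\|\psi\|_\infty/V(\theta,d)$ uniformly in $\varepsilon$. For $\theta\notin\operatorname{supp}f$, dominated convergence applies to the right side and gives (1).

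### (c) The maximal operator

By Proposition 4,
$$
|H_t(\theta,\varphi)|\lesssim\frac{t}{t+d}\cdot\frac1{V(\theta,t+d)},\qquad0<t\le1,\quad\theta\ne\varphi. \tag{9}
$$
Thus $H_t(\theta,\varphi)\to0$ as $t\to0$, and so $H_t(\theta,\varphi)=\int_0^t\partial_sH_s(\theta,\varphi)\,ds$. The map $g\mapsto(\int_0^tg)_{t>0}$ is a contraction from $L^1(dt)$ to $\mathbb X$. Applying it to $G_{1,0}$ shows that $(H_t(\theta,\varphi))_{t>0}$ is an $\mathbb X$-valued standard kernel.

Let $\mathcal M$ be the Hardy–Littlewood maximal operator of $\mu$. For $t\le1$, split the integral for $H_tf(\theta)$ into the sets where $2^jt\le t+d<2^{j+1}t$. By (9) and doubling,
$$
|H_tf(\theta)|\lesssim\sum_{j\ge0}\frac{2^{-j}}{V(\theta,2^jt)}\int_{|\theta-\varphi|<2^{j+1}t}|f(\varphi)|\,d\mu(\varphi)\lesssim\mathcal Mf(\theta).
$$
For $t\ge1$ we also have $|H_tf|\lesssim\mathcal Mf$, since the kernel is bounded. Hence
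$$
\big\|\sup_{t>0}|H_tf|\big\|\lesssim\|f\|.
$$

It remains to check that $(H_tf)_{t>0}$ is a measurable $\mathbb X$-valued function. Continuity in $t$ and the existence of the limit at $\infty$ follow from the series. For every $g\in\mathcal P$,
$$
\limsup_{t\to0}|H_tf-f|\le\sup_{t>0}|H_t(f-g)|+|f-g|.
$$
The right side can be made arbitrarily small in $L^2(\mu)$, so $H_tf\to f$ almost everywhere. Thus $(H_tf(\theta))_{t>0}\in\mathbb X$ for almost every $\theta$. Measurability follows because $\mathbb X$ is separable and its norm is a supremum over rational $t$.

Finally, evaluation at a fixed $t$ is a bounded functional on $\mathbb X$, so it commutes with the Bochner integral. Hence (1) follows from (4). This completes the proof of the theorem. ∎

**Remark.** The scalar kernels obtained here are those of [NS]. For $R_N$ this is immediate. For $I_\gamma$ with $\sigma\ne0$, one integration by parts turns $K_\psi$ into $\Gamma(2i\gamma)^{-1}\int_0^\infty H_t(\theta,\varphi)t^{2i\gamma-1}dt$. Estimate (7) also permits differentiation under the integral defining $K_\psi$. This gives the gradient form of the smoothness condition used in [NS], namely $|\partial_\theta K_\psi|+|\partial_\varphi K_\psi|\lesssim1/(d\,V(\theta,d))$.

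## References

[BMT] D. Buraczewski, T. Martínez, J. L. Torrea, *Calderón–Zygmund operators associated to ultraspherical expansions*, Canad. J. Math. 59 (2007), 1223–1244.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[CKP] T. Coulhon, G. Kerkyacharian, P. Petrushev, *Heat kernel generated frames in the setting of Dirichlet spaces*, arXiv:1206.0463.

[CNS] A. J. Castro, A. Nowak, T. Z. Szarek, *Riesz–Jacobi transforms as principal value integrals*, arXiv:1405.7069.

[KP] G. Kerkyacharian, P. Petrushev, *Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces*, arXiv:1210.6237.

[MS] B. Muckenhoupt, E. M. Stein, *Classical expansions and their relation to conjugate harmonic functions*, Trans. Amer. Math. Soc. 118 (1965), 17–92.

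[NS] A. Nowak, P. Sjögren, *Calderón–Zygmund operators related to Jacobi expansions*, J. Fourier Anal. Appl. 18 (2012), 717–749; arXiv:1011.3615.

[NSS] A. Nowak, P. Sjögren, T. Z. Szarek, *Analysis related to all admissible type parameters in the Jacobi setting*, Constr. Approx. 41 (2015), 185–218; arXiv:1211.3270.

[Si] A. Sikora, *Riesz transform, Gaussian bounds and the method of wave equation*, Math. Z. 247 (2004), 643–662.

[St] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.
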